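\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Hybrids and the degree four threshold\\ for homomorphism indistinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $G\cong_d H$ if the graphs $G$ and $H$ admit equally many homomorphisms from every graph of maximum degree at most $d$. Roberson proved that none of these relations is isomorphism, and Cai and Young proved that each is decidable. We show that their nature changes between $d=3$ and $d=4$, and that the smaller degree is the harder case.

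For $d\ge4$ we characterize $\cong_d$ combinatorially, by the existence of a $01$-matrix that we call a hybrid. We deduce that inequivalent graphs are always distinguished by a graph of degree at most $d$ and of polynomial size, and that $\cong_d$ lies in $\mathsf{NP}\cap\mathsf{coAM}$. For $d=3$, in contrast, the smallest distinguishing graph can be exponentially large, and $\cong_3$ is polynomial-time equivalent to orthogonal isomorphism of $3$-tensors with entries given in unary. Finally, we determine to within one the degree needed to distinguish all graphs on at most $n$ vertices: it is $\lfloor\log_2 n\rfloor$ or $\lfloor\log_2 n\rfloor+1$.
\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz~\cite{lovasz}, the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ determine a graph $G$ up to isomorphism. The theorem comes with a size bound: for graphs on $n$ vertices, it is enough to consider $F$ with at most $n$ vertices. Restricting $F$ to a family $\mathcal F$ gives a relaxation of isomorphism, called \emph{homomorphism indistinguishability over $\mathcal F$}. For any such relation one would like to know what it means, how large a distinguishing graph has to be, and how hard the relation is to decide.

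The best understood families are minor-closed. Graphs of bounded treewidth correspond to the Weisfeiler--Leman algorithm~\cite{dvorak,DGR}. This runs in polynomial time, although distinguishing graphs may need exponential size~\cite{LV}. Planar graphs correspond to quantum isomorphism, which is undecidable~\cite{MR}. See~\cite{BCGR,seppelt} for more on complexity, and~\cite{NS} for recent work on sparse families.

Much less is known for graphs of bounded degree. We write $G\cong_d H$ for homomorphism indistinguishability over the graphs of maximum degree at most $d$. For $d\le 2$ the relation only compares numbers of walks and closed walks. Dvo\v{r}\'ak~\cite{dvorak}, and later Dell, Grohe, and Rattan~\cite{DGR}, asked whether it is isomorphism for some $d$. Roberson~\cite{roberson} used oddomorphisms to show that it never is. He did not characterize the relation, and he asked in general how the complexity of homomorphism indistinguishability depends on the family.

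Cai and Young~\cite{CY} gave the first characterization of $\cong_d$, as the intersection of two orbit closures under a general linear group, and concluded that it is decidable. They also proved that for graphs with invertible adjacency matrices, $\cong_3$ is isomorphism. Attaching a leaf to every vertex makes the adjacency matrix invertible, so $\cong_d$ is at least as hard as graph isomorphism for every $d\ge3$. Related questions for singular adjacency matrices are studied by Maehara~\cite{maehara}. To our knowledge, these results left the complexity of $\cong_d$ anywhere between graph isomorphism and orbit closure intersection for tensors~\cite{LW}, and no difference was known between the values $d\ge3$.

\subsection{Contributions}

We show that there is a threshold at $d=4$. Our first result is a combinatorial characterization above this threshold. Informally, a \emph{$d$-hybrid} of $G$ and $H$ is a bipartite graph between $V(G)$ and $V(H)$ that looks like $G$ from one side and like $H$ from the other, as far as common neighbors of at most $d$ vertices can tell. It must also intertwine the two adjacency matrices; see Definition~\ref{def:hybrid}.

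\begin{theorem}\label{thm:hybrid}
Let $d\ge4$, and let $G$ and $H$ be graphs of the same order. Then $G\cong_dH$ if and only if $G$ and $H$ have a $d$-hybrid.
\end{theorem}

This characterization is stable under small errors, which leads to an analog of the size bound in Lov\'asz's theorem. No such analog exists for $d=3$.

\begin{theorem}\label{thm:size}\leavevmode
\begin{enumerate}
\item For every $d\ge4$ there is a constant $C_d$ with the following property. If $G$ and $H$ have $n\ge 2$ vertices and $G\not\cong_dH$, then $\hom(F,G)\ne\hom(F,H)$ for some $F$ with maximum degree at most $d$ and at most $C_d\,n^{d+8}\log n$ vertices.
\item For every $r\ge1$ there are graphs $G\not\cong_3H$ on $44r+20$ vertices such that $\hom(F,G)=\hom(F,H)$ for all $F$ with maximum degree at most $3$ and fewer than $2^r$ vertices.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:size} separates the two regimes unconditionally. The same threshold appears in computational complexity. The problem \emph{orthogonal tensor isomorphism} asks, for two integer arrays $T,T'\in\Z^{I_1\times I_2\times I_3}$, whether there are real orthogonal matrices $P_1,P_2,P_3$ with $(P_1\otimes P_2\otimes P_3)T=T'$. It is studied in~\cite{CGQTZ,LW}. As far as we know, it is not known to be in $\mathsf{NP}$ or to admit a subexponential algorithm, whereas graph isomorphism has a quasi-polynomial one~\cite{babai}. We write $\mathsf{OTI}$ for this problem with the entries given in unary.

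\begin{theorem}\label{thm:complexity}\leavevmode
\begin{enumerate}
\item For every $d\ge4$, deciding $\cong_d$ is in $\mathsf{NP}\cap\mathsf{coAM}$.
\item Deciding $\cong_3$ is equivalent to $\mathsf{OTI}$ under polynomial-time many-one reductions. Moreover, $\cong_d$ reduces to $\cong_3$ for every $d\ge 3$.
\end{enumerate}
\end{theorem}

So although the relations become finer as $d$ grows, $\cong_3$ is the hardest of them to decide. By~\cite{BHZ}, the first part implies that $\cong_d$ is not $\mathsf{NP}$-hard for $d\ge4$ unless the polynomial hierarchy collapses.

Our last result settles the quantitative form of Dvo\v{r}\'ak's question. Roberson's non-isomorphic graphs with $G\cong_dH$ have $2^d+d+1$ vertices. We show that this is almost the least possible.

\begin{theorem}\label{thm:degree}
If $d\ge4$ and $G\cong_dH$ for graphs with fewer than $2^d$ vertices, then $G$ and $H$ are isomorphic. Hence, for $n\ge8$, the least $d$ such that $\cong_d$ is isomorphism on graphs with at most $n$ vertices is $\lfloor\log_2n\rfloor$ or $\lfloor\log_2n\rfloor+1$.
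\end{theorem}

One gap remains: for $d\ge4$ we do not determine whether $\cong_d$ reduces to graph isomorphism. We return to this in Section~\ref{sec:discussion}.

\subsection{Techniques}

We view the columns of an adjacency matrix as a multiset of points in $\R^n$. The relation $G\cong_dH$ holds exactly when some orthogonal matrix carries one adjacency matrix to the other and matches the moments of the two multisets up to order $d$. This is a real form of the characterization in~\cite{CY}, in the tradition of the invariant theory of edge coloring models~\cite{schrijver,young}. We include a proof because we need a quantitative version, which we obtain by an averaging argument in the style of Barvinok~\cite{barvinok}.

The new point is that a real number $b$ lies in $\{0,1\}$ if and only if $b^2(b-1)^2=0$, and that a sum of such terms is determined by moments of order at most four. For $d\ge4$ the orthogonal matrix therefore maps neighborhoods to $01$-vectors, and these form the hybrid. The same identity shows that an approximate solution can be rounded to an exact one. Inequivalent graphs are thus at least an inverse polynomial distance apart, and the averaging argument turns this into Theorem~\ref{thm:size}(1).

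For $d=3$ there is no such rigidity, because third moments of $\pm1$-vectors can encode an arbitrary tensor. For the exponential bound we follow the outline of Roberson's analysis~\cite{roberson}: we group homomorphisms by their projection to a base graph and describe the difference of two counts by a linear system. Here the system is over $\Z$ rather than $\Z_2$, so that its solutions can be forced to be large. Using weights that double at each step to force invariants of high degree is a known device in invariant theory; see Derksen and Makam~\cite{DM}.

\subsection{Preliminaries}

Graphs are finite and simple, and \emph{subcubic} means of maximum degree at most $3$. Since $\hom(K_1,G)=|V(G)|$, we only compare graphs of the same order $n$, and we identify both vertex sets with $\{1,\dots,n\}$. Throughout, $A$ and $A'$ are the adjacency matrices of $G$ and $H$, with columns $a_v$ and $a'_w$. We write $\col A$ for the column space of $A$. The norm of a tensor is the Euclidean norm of its entries. A matrix $U$ acts on $(\R^n)^{\otimes k}$ as $U^{\otimes k}$, and on a direct sum of such spaces componentwise. We denote this action by $U\cdot s$.

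Let $E$ be a direct sum of tensor powers of $\R^n$. A \emph{contraction with $L$ factors} is a polynomial function of $s\in E$ obtained as follows: take $L$ components of $s$, with repetition allowed, pair up all their indices, and sum the product of their entries over all assignments that give paired indices equal values. Contractions make sense over every field and are invariant under orthogonal matrices. The \emph{first fundamental theorem} for the orthogonal group (see~\cite[Chapter~5]{GW}) says that every $O(n)$-invariant polynomial on $E$ of degree at most $L$ is a linear combination of contractions with at most $L$ factors.

We also use \emph{Witt's theorem}: over a field of characteristic other than $2$, an isometry between subspaces of a nondegenerate quadratic space extends to an isometry of the whole space.

\section{The moments of a graph}\label{sec:moments}

Fix $d\ge2$. For a graph $G$, let
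\[
t_k(G)=\sum_{v\in V(G)}a_v^{\otimes k},\qquad t(G)=\bigl(A,\,t_1(G),\dots,t_d(G)\bigr).
\]
The entry of $t_k(G)$ at $(u_1,\dots,u_k)$ is the number of common neighbors of $u_1,\dots,u_k$. The tuple $t(G)$ is an integer vector in $E_{n,d}=(\R^n)^{\otimes2}\oplus\bigoplus_{k=1}^d(\R^n)^{\otimes k}$. Since $\|t_k(G)\|\le n\cdot n^{k/2}$ and $\|A\|\le n$, for $n\ge2$ we have
\begin{equation}\label{eq:norm}
\|t(G)\|^2\le 2n^{d+2}.
\end{equation}

\begin{lemma}\label{lem:contraction}
Let $c$ be a contraction on $E_{n,d}$ with $L$ factors. Then either $c(t(G))=0$ for all $G$, or there is a graph $F$ with maximum degree at most $d$ and at most $(d+1)L$ vertices such that $c(t(G))=\hom(F,G)$ for all $G$.
\end{lemma}
\begin{proof}
Create a vertex for each of the at most $dL/2$ pairs of indices. For each factor $A$, join the vertices containing its two indices by an edge. For each factor $t_k$, create one more vertex and join it to the vertices containing its $k$ indices. This gives a multigraph of maximum degree at most $d$. The number $c(t(G))$ is the sum, over all maps from its vertices to $V(G)$, of the product of the entries of $A$ on its edges. If there is a loop, the sum is zero. Otherwise we may merge parallel edges, as the entries of $A$ are $0$ or $1$.
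\end{proof}

The next lemma says that orbits which are far apart are separated by an invariant of small degree.

\begin{lemma}\label{lem:average}
Let $s,s'\in E_{n,d}$ both have norm $\rho\ge1$, and let $0<\delta\le1$. Suppose that $\|U\cdot s-s'\|\ge\delta$ for all $U\in O(n)$. If $L$ is an integer with
\[
L\ge 11\,n^2\rho^2\delta^{-2}\ln(6d\rho/\delta),
\]
then $c(s)\ne c(s')$ for some contraction $c$ with at most $L$ factors.
\end{lemma}
\begin{proof}
Using the Haar probability measure, define
\[
f(x)=\int_{O(n)}\bigl(\rho^2+\langle U\cdot s,x\rangle\bigr)^L\,dU .
\]
This is an invariant polynomial of degree at most $L$, so it is enough to prove that $f(s)>f(s')$. When $\|x\|=\rho$, we have $\rho^2+\langle U\cdot s,x\rangle=2\rho^2-\frac12\|U\cdot s-x\|^2\ge0$. In particular $f(s')\le(2\rho^2-\delta^2/2)^L$.

Let $\theta=\delta/(2d\rho)$, and let $N$ be the set of $U\in O(n)$ within distance $\theta$ of the identity in operator norm. For $U\in N$ we have $\|U\cdot s-s\|\le d\theta\rho=\delta/2$. A maximal $\theta$-separated subset of $O(n)$ has at most $(1+2/\theta)^{n^2}\le(3/\theta)^{n^2}$ elements, by comparing volumes of operator norm balls in $\R^{n\times n}$. The corresponding translates of $N$ cover $O(n)$, so $N$ has measure at least $(\theta/3)^{n^2}$. Hence $f(s)\ge(\theta/3)^{n^2}(2\rho^2-\delta^2/8)^L$. Finally,
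\[
L\ln\frac{2\rho^2-\delta^2/8}{2\rho^2-\delta^2/2}\ \ge\ L\ln\Bigl(1+\frac{3\delta^2}{16\rho^2}\Bigr)\ \ge\ \frac{3L\delta^2}{32\rho^2}\ >\ n^2\ln(3/\theta),
\]
which gives $f(s)>f(s')$.
\end{proof}

\begin{theorem}\label{thm:orthogonal}
For $d\ge2$, we have $G\cong_dH$ if and only if $U\cdot t(G)=t(H)$ for some $U\in O(n)$.
\end{theorem}
\begin{proof}
Suppose that there is no such $U$. If $t(G)$ and $t(H)$ have different norms, they are separated by a contraction with two factors. Otherwise their common norm is at least $1$, since they are distinct integer vectors, and their orbits have positive distance by compactness. Lemma~\ref{lem:average} then gives a separating contraction. In both cases $G\not\cong_dH$ by Lemma~\ref{lem:contraction}.

Conversely, suppose that $U\cdot t(G)=t(H)$. Let $F$ have maximum degree at most $d$; we may assume that it has no isolated vertices. Let $A^+$ be the pseudoinverse of $A$, so that $a_u^TA^+a_v=(AA^+A)_{uv}=A_{uv}$. Place $t_k(G)$ at each vertex of $F$ of degree $k$, place $A^+$ on each edge, and contract. Expanding each $t_k(G)$ as a sum over $V(G)$ shows that the result is $\hom(F,G)$. Since $UAU^T=A'$ implies $UA^+U^T=(A')^+$, the same contraction for $H$ has the same value.
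\end{proof}

We record a reformulation for later use. If $U\cdot t(G)=t(H)$, then $UA=A'U$, and
\begin{equation}\label{eq:products}
\sum_{v\in V(G)}\prod_{i=1}^kf_i(v)=\sum_{w\in V(H)}\prod_{i=1}^k(Uf_i)(w)\qquad\text{for }1\le k\le d\text{ and }f_1,\dots,f_k\in\col A .
\end{equation}
Indeed, if $f_i=Ax_i$, then the left side is $\langle t_k(G),x_1\otimes\dots\otimes x_k\rangle$, and $Uf_i=A'Ux_i$.

\section{Hybrids}\label{sec:hybrids}

\begin{definition}\label{def:hybrid}
A \emph{$d$-hybrid} of $G$ and $H$ is a $01$-matrix $B$, with rows indexed by $V(H)$ and columns indexed by $V(G)$, such that:
\begin{enumerate}
\item[(H1)] for every $S\subseteq V(H)$ with $1\le|S|\le d$, the number of columns of $B$ that equal $1$ on all of $S$ is the number of common neighbors of $S$ in $H$;
\item[(H2)] for every $S\subseteq V(G)$ with $1\le|S|\le d$, the number of rows of $B$ that equal $1$ on all of $S$ is the number of common neighbors of $S$ in $G$;
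\item[(H3)] $A'B=BA$.
\end{enumerate}
\end{definition}

If $Q$ is the permutation matrix of an isomorphism, then $QA$ is a $d$-hybrid for every $d$. Roberson's examples have a hybrid of a different kind.

\begin{example}\label{ex:star}
For $i=0,1$, let $M_i$ be the matrix whose rows are indexed by the subsets $S\subseteq\{1,\dots,d+1\}$ with $|S|\equiv i \pmod 2$, whose columns are indexed by $j\in\{1,\dots,d+1\}$, and which has a $1$ exactly when $j\notin S$. Put
\[
A=\begin{pmatrix}0&M_0^T\\M_0&0\end{pmatrix},\qquad
A'=\begin{pmatrix}0&M_1^T\\M_1&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&M_0^T\\M_1&0\end{pmatrix}.
\]
The first two matrices define graphs on $2^d+d+1$ vertices, which are non-isomorphic and satisfy $G\cong_dH$ by~\cite[Section~4]{roberson}. For $d\ge2$ the matrix $B$ is a $d$-hybrid of them, because any at most $d$ columns of $M_0$ have as many common ones as the same columns of $M_1$.
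\end{example}

We first show that hybrids imply equivalence. For this, (H2) is needed only for $|S|\le2$, where it says that $B^TB=A^2$.

\begin{lemma}\label{lem:sufficient}
Let $d\ge2$. If a $01$-matrix $B$ satisfies \textup{(H1)}, \textup{(H3)}, and $B^TB=A^2$, then $G\cong_dH$.
\end{lemma}
\begin{proof}
Since $B^TB=A^2$, the map $Ax\mapsto Bx$ is a well-defined isometry on $\col A$. Extend it to $U\in O(n)$, so that $B=UA$. By (H1) we have $BB^T=(A')^2$, and so $\col B=\col A'$. Thus $U$ maps $\col A$ onto $\col A'$, and hence $\ker A$ onto $\ker A'$. By (H3), $(A'U-UA)A=A'B-BA=0$. So $A'U$ and $UA$ agree on $\col A$, and both vanish on $\ker A$. This proves $UAU^T=A'$. The columns of $B$ are the vectors $Ua_v$, so (H1) says that $U\cdot t_k(G)=t_k(H)$ for $1\le k\le d$. Now apply Theorem~\ref{thm:orthogonal}.
\end{proof}

The converse is where the fourth moment enters.

\begin{lemma}\label{lem:necessary}
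Let $d\ge4$. If $U\in O(n)$ satisfies $U\cdot t(G)=t(H)$, then $B=UA$ is a $d$-hybrid of $G$ and $H$.
\end{lemma}
\begin{proof}
The columns of $B$ are the vectors $Ua_v$. For $w\in V(H)$ and $1\le k\le4$, the entries at $(w,\dots,w)$ in the equation $\sum_v(Ua_v)^{\otimes k}=t_k(H)$ give $\sum_vB_{wv}^k=\deg_H(w)$. Therefore
\begin{equation}\label{eq:quartic}
\sum_vB_{wv}^2(B_{wv}-1)^2=\sum_vB_{wv}^4-2\sum_vB_{wv}^3+\sum_vB_{wv}^2=0 ,
\end{equation}
and $B$ is a $01$-matrix. The equations $\sum_v(Ua_v)^{\otimes k}=t_k(H)$ for $k\le d$ now give (H1). Since $B=A'U$, the rows of $B$ are the vectors $U^Ta'_w$, and $\sum_w(U^Ta'_w)^{\otimes k}=t_k(G)$ gives (H2). Finally, $A'B=A'UA=UA^2=BA$.
\end{proof}

Theorem~\ref{thm:hybrid} follows from Theorem~\ref{thm:orthogonal} and the last two lemmas. Next we show that the argument tolerates an inverse polynomial error.

\begin{lemma}\label{lem:gap}
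Let $d\ge4$ and $\delta=(32dn)^{-2}$. If $\|U\cdot t(G)-t(H)\|\le\delta$ for some $U\in O(n)$, then $G\cong_dH$.
\end{lemma}
\begin{proof}
Let $B=UA$. For $k\le d$, every entry of $\sum_v(Ua_v)^{\otimes k}$ is within $\delta$ of the corresponding entry of $t_k(H)$. So the sum in~\eqref{eq:quartic} is at most $4\delta$, and every entry $b$ of $B$ satisfies $|b|\,|b-1|\le2\sqrt\delta$. One of these two factors is at least $1/2$. Hence $b$ is within $\eta=4\sqrt\delta=1/(8dn)$ of $0$ or $1$. Let $\tilde B$ be the $01$-matrix obtained by rounding $B$.

Rounding changes a product of at most $d$ entries by at most $(1+\eta)^d-1\le2d\eta$. It therefore changes a sum of $n$ such products by at most $1/4$. It follows that each count in (H1) for $\tilde B$ is within $1/4+\delta$ of its required value. Since $B^TB=A^2$, each entry of $\tilde B^T\tilde B$ is within $1/4$ of the corresponding entry of $A^2$. Lastly,
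\[
A'B-BA=(A'-UAU^T)\,UA
\]
has entries of absolute value at most $\delta\sqrt n$, and rounding changes these by at most $2n\eta\le1/4$. All three errors for $\tilde B$ are integers of absolute value less than $1$, so they are zero. Lemma~\ref{lem:sufficient} completes the proof.
\end{proof}

\subsection{The degree needed for graphs of a given order}

A hybrid that does not come from an isomorphism must be large. The counting step in the following proof is the classical bound on the size of a null design~\cite{FP}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that $G\cong_dH$ with $d\ge 4$ and $n<2^d$. Take $U$ from Theorem~\ref{thm:orthogonal}, and let $B=UA$ be the resulting hybrid. For $R\subseteq V(G)$, let $\mu(R)$ be the number of rows of $A$ with support $R$ minus the number of rows of $B$ with support $R$. By (H2), and since both matrices have $n$ rows, $\sum_{R\supseteq S}\mu(R)=0$ whenever $|S|\le d$.

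Suppose that $\mu\ne0$. Then $\sum_{R\supseteq S}\mu(R)\ne0$ for some $S$, for instance a maximal set in the support of $\mu$. Choose an inclusion-minimal such $S$, and let $c$ be the value of the sum. Then $|S|\ge d+1$. By inclusion--exclusion and minimality,
\[
\sum_{R:\,R\cap S=S'}\mu(R)=(-1)^{|S\setminus S'|}\,c\qquad\text{for all }S'\subseteq S .
\]
This is positive for $2^{|S|-1}\ge2^d$ sets $S'$, and each of these is the intersection of $S$ with the support of a row of $A$. This contradicts $n<2^d$.

Hence $\mu=0$, which means that $UA=B=QA$ for a permutation matrix $Q$. Transposing gives $AU^T=AQ^T$. Therefore $QAQ^T=UAQ^T=UAU^T=A'$, and $G$ and $H$ are isomorphic.

For the second statement, let $\ell=\lfloor\log_2n\rfloor\ge3$. We have just shown that $d=\ell+1$ suffices. The value $d=\ell-1$ does not, by Example~\ref{ex:star}, since $2^{\ell-1}+\ell\le n$.
\end{proof}

\section{The size of distinguishing graphs}\label{sec:size}

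\subsection{Degree at least four}

\begin{lemma}\label{lem:small}
For every $d\ge4$ there is an integer $L=O_d(n^{d+8}\log n)$, depending only on $d$ and $n\ge2$, such that $G\not\cong_dH$ implies $c(t(G))\ne c(t(H))$ for some contraction $c$ with at most $L$ factors.
\end{lemma}
\begin{proof}
If $t(G)$ and $t(H)$ have different norms, two factors suffice. Otherwise their common norm $\rho$ satisfies $1\le\rho^2\le2n^{d+2}$ by~\eqref{eq:norm}. By Lemma~\ref{lem:gap}, we may apply Lemma~\ref{lem:average} with $\delta=(32dn)^{-2}$. The resulting bound is $O_d(n^2\cdot n^{d+2}\cdot n^4\cdot\log n)$.
\end{proof}

Together with Lemma~\ref{lem:contraction}, this proves Theorem~\ref{thm:size}(1).

\subsection{Degree three}

Fix $r\ge1$. We introduce symbols $u_0,v_0,\dots,u_r,v_r$, called \emph{blocks}, and the following integer combinations of blocks, called \emph{gadgets}:
\[
c_j=u_j-v_j\ \ (0\le j\le r),\qquad s_j=u_j+v_j-u_{j+1}\ \ (0\le j<r),\qquad \alpha=u_0+v_0,\qquad\omega=u_r+v_r .
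\]
We write $g_b$ for the coefficient of the block $b$ in the gadget $g$. The \emph{base graph} joins each gadget $g$ to the blocks in $\supp g$.

Let $\varepsilon\in\{1,-1\}$. Set $\varepsilon_\omega=\varepsilon$, and $\varepsilon_g=1$ for all other gadgets. Let $\Omega$ be the set of the four primitive eighth roots of unity. For $x\in\Omega^{\supp g}$ and $e\in\Z^{\supp g}$, write $x^e=\prod_bx_b^{e_b}$, and let
\[
X_g=\{x\in\Omega^{\supp g}:\varepsilon_g\re(x^g)>0\}.
\]

\begin{definition}
The graph $W_\varepsilon$ has a vertex $(b,y)$ for each block $b$ and $y\in\{\pm1,\pm i\}$, and a vertex $(g,x)$ for each gadget $g$ and $x\in X_g$. Its edges join $(g,x)$ to $(b,y)$ whenever $b\in\supp g$ and $\re(x_b\bar y)>0$.
\end{definition}

We have $|X_g|=4$ if $g$ involves two blocks and $|X_g|=32$ if it involves three. So $W_\varepsilon$ has $8(r+1)+4(r+3)+32r=44r+20$ vertices. Since $\re(x_b\bar y)=\pm1/\sqrt2$, the indicator function of the condition $\re(x_b\bar y)>0$ is
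\begin{equation}\label{eq:edge}
\frac12+\frac{x_b\bar y}{2\sqrt2}+\frac{(x_b\bar y)^{-1}}{2\sqrt2}.
\end{equation}

\begin{lemma}\label{lem:gadget}
Let $e\in\Z^{\supp g}$ with $\sum_b|e_b|\le3$. If $e=\lambda g$ with $\lambda\in\{0,1,-1\}$, then $\sum_{x\in X_g}x^e$ is $\varepsilon_g^{\lambda}$ times a positive number that does not depend on $\varepsilon$. Otherwise the sum is zero.
\end{lemma}
\begin{proof}
Note that $\sum_{z\in\Omega}z^k=0$ unless $4$ divides $k$. First let $\supp g=\{b,b'\}$. Then $x^g$ is a fourth root of unity, so $X_g$ is defined by $x^g=\varepsilon_g$, and $x_b$ ranges freely over $\Omega$. With $\lambda=g_{b'}e_{b'}$ we have $x^e=\varepsilon_g^\lambda\,x_b^{\,e_b-\lambda g_b}$. The exponent has absolute value at most $3$, so the sum is zero unless $e=\lambda g$. In that case $|\lambda|\le1$ and the sum is $4\varepsilon_g^\lambda$.

Now let $|\supp g|=3$. Then $x^g\in\Omega$, and the indicator function of $X_g$ in $\Omega^3$ is $\frac12+\varepsilon_g(x^g+x^{-g})/(2\sqrt2)$. After multiplying by $x^e$ and summing over $\Omega^3$, the three terms vanish unless $e$, $e+g$, or $e-g$, respectively, is divisible by $4$ in every coordinate. Since $\sum_b|e_b|\le3$, this happens only for $e=0$, $e=-g$, and $e=g$. The corresponding values are $32$, $16\sqrt2\,\varepsilon_g$, and $16\sqrt2\,\varepsilon_g$.
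\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}\textup{(2)}]
Let $F$ be subcubic. Every homomorphism from $F$ to $W_\varepsilon$ projects to a homomorphism $\psi$ from $F$ to the base graph. Fix $\psi$. We count the homomorphisms above it by summing the product of the expressions~\eqref{eq:edge}, one for each edge of $F$, over all choices of second coordinates. Expanding this product amounts to giving every edge $f$ a label $m_f\in\{0,1,-1\}$, which selects the term $(x_b\bar y)^{m_f}$ with a positive coefficient.

Once the labels are fixed, the sum factors over the vertices of $F$. A vertex above a block contributes $\sum_y\bar y^{\,m}$, where $m$ is the sum of the labels on its edges. As $|m|\le3$, this is $4$ if $m=0$, and zero otherwise. A vertex $a$ above a gadget $g$ contributes $\sum_{x\in X_g}x^e$, where $e_b$ is the sum of the labels on the edges from $a$ to vertices above $b$. By Lemma~\ref{lem:gadget}, this is zero unless $e=\lambda_ag$ for some $\lambda_a\in\{0,1,-1\}$.

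Call the pair $(\psi,m)$ \emph{balanced} if none of these factors is zero. For a balanced pair, let $\Lambda(g)$ be the sum of $\lambda_a$ over the vertices $a$ above $g$. The pair contributes $\varepsilon^{\Lambda(\omega)}$ times a positive number independent of $\varepsilon$. Thus
\begin{equation}\label{eq:criterion}
\hom(F,W_1)\ne\hom(F,W_{-1})\quad\Longleftrightarrow\quad F\text{ has a balanced pair with }\Lambda(\omega)\text{ odd}.
\end{equation}

For a balanced pair, the labels on the edges at the vertices above any one block sum to zero. This says that
\begin{equation}\label{eq:flow}
\sum_g\Lambda(g)\,g=0 .
\end{equation}
Adding the coefficients of $u_j$ and $v_j$ in~\eqref{eq:flow} gives $\Lambda(s_{r-1})=2\Lambda(\omega)$ for $j=r$, and $\Lambda(s_{j-1})=2\Lambda(s_j)$ for $0<j<r$. Hence $\Lambda(s_0)=2^r\Lambda(\omega)$. If $\Lambda(\omega)$ is odd, then at least $2^r$ vertices of $F$ lie above $s_0$. So no subcubic graph with fewer than $2^r$ vertices distinguishes $W_1$ from $W_{-1}$.

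It remains to find a subcubic graph that does. One solution of~\eqref{eq:flow} is
\[
\Lambda(\omega)=1,\qquad\Lambda(\alpha)=-2^r,\qquad\Lambda(s_j)=2^{r-j},\qquad\Lambda(c_0)=0,\qquad\Lambda(c_j)=2^{r-j}\ \ (j\ge1).
\]
Take $|\Lambda(g)|$ vertices above each gadget $g$. Give each of them one half-edge toward each $b\in\supp g$, labeled by the sign of $\Lambda(g)g_b$. By~\eqref{eq:flow}, the half-edges toward $b$ can be grouped into pairs with opposite labels. Attach each pair to a new vertex above $b$. The result is a simple subcubic graph with a balanced pair for which $\Lambda(\omega)=1$. By~\eqref{eq:criterion}, $W_1\not\cong_3W_{-1}$.
\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Degree at least four}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}\textup{(1)}]
For fixed $d$, a $d$-hybrid can be checked in polynomial time. So $\cong_d$ is in $\mathsf{NP}$ by Theorem~\ref{thm:hybrid}.

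For non-equivalence we give a two-message interactive proof with private coins. By~\cite{GS}, this places non-equivalence in $\mathsf{AM}$. The protocol is the usual one for non-isomorphism~\cite{GMW}, run modulo a small random prime. We may assume that $G$ has an edge.

Let $C$ be a matrix formed by columns of $A$ that are a basis of $\col A$, and let $\Delta=\det(C^TC)$, so that $1\le\Delta\le n^n$. Let $L$ be as in Lemma~\ref{lem:small}. The verifier picks a random prime $p$ among the first $\lceil10(d+1)L\log_2n\rceil$ odd primes that do not divide $\Delta$. These primes are polynomially bounded. She then picks one of the tuples $(\Id,t(G))$ and $(\Id,t(H))$ at random, reduces it modulo $p$, and applies a uniformly random element of $GL_n(\Fp)$. She sends $p$ and the result, and the prover must say which tuple was picked. Here $\Id$ is regarded as a tensor of order two. Thus the two tuples lie in the same orbit exactly when an orthogonal matrix over $\Fp$ carries $t(G)$ to $t(H)$.

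Suppose that $G\not\cong_dH$, and let $c$ be the contraction from Lemma~\ref{lem:small}. By Lemma~\ref{lem:contraction}, $c(t(G))-c(t(H))$ is a nonzero integer of absolute value at most $n^{(d+1)L}$. It has at most $(d+1)L\log_2n$ prime divisors, so with probability at least $9/10$ it is not divisible by $p$. In that case the two orbits differ, and the prover can answer correctly.

Suppose that $G\cong_dH$. Take $U$ from Theorem~\ref{thm:orthogonal}. By Lemma~\ref{lem:necessary}, $B=UA$ is an integer matrix, and hence so is $C'=UC$. Moreover $(C')^TC'=C^TC$. Since $C(C^TC)^{-1}C^T$ is the orthogonal projection onto $\col A$, there are matrices $Z$ and $\Theta$ over $\Z[1/\Delta]$ with $A=CZ=C\Theta C^T$. Applying $U$ gives $B=C'Z$ and $A'=C'\Theta(C')^T$. All these identities can be reduced modulo $p$. Over $\Fp$, the columns of $C$ and of $C'$ have the same nonsingular Gram matrix. By Witt's theorem, there is an orthogonal matrix $\bar U$ over $\Fp$ with $\bar UC=C'$. Then $\bar UA\bar U^T=A'$ and $\bar UA=B$. By (H1), the latter gives $\bar U\cdot t_k(G)=t_k(H)$ for $k\le d$. So the orbits coincide for every choice of $p$, and the prover succeeds with probability at most $1/2$.
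\end{proof}

\subsection{Degree three}

Theorem~\ref{thm:complexity}(2) follows from the next two lemmas. The first packs a tuple of tensors into a single $3$-tensor. Reductions of this kind are standard in the theory of tensor isomorphism~\cite{CGQTZ,LW}; we give one that visibly keeps the entries small.

\begin{lemma}
For every $d\ge3$, deciding $\cong_d$ reduces to $\mathsf{OTI}$.
\end{lemma}
\begin{proof}
Let $W=\bigoplus_{k=0}^d(\R^n)^{\otimes k}$, let $D=\dim W$, and let $o\in W$ be the number $1$ in degree zero. For $v\in\R^n$, let $L_v$ be the operator on $W$ that sends $w$ to $v\otimes w$ in degrees less than $d$ and vanishes in degree $d$. Put
\[
\tau=t_1(G)+(A+n\,\Id)+t_3(G)+\dots+t_d(G)\in W .
\]
We map $G$ to the $(n+2)\times D\times D$ array with slices
\[
L_{e_1},\ \dots,\ L_{e_n},\quad\Id_W,\quad D\,o\tau^T .
\]
Its size and its entries are polynomial in $n$. Define $\tau'$ in the same way for $H$. If $U\cdot t(G)=t(H)$, then the two arrays are isomorphic via $P_1=U\oplus1\oplus1$ and $P_2=P_3=\bigoplus_kU^{\otimes k}$.

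Conversely, suppose that $(P_1,P_2,P_3)$ is an isomorphism. The three kinds of slices respectively raise, preserve, and lower the degree. It follows that the Gram matrix of the slices is diagonal. It has $n$ entries $D-n^d$, followed by $D$ and $D^2\|\tau\|^2$, and these three values are strictly increasing. The same holds for $H$, and $P_1$ conjugates one Gram matrix to the other. Therefore $P_1=U\oplus\sigma\oplus\sigma'$ with $U\in O(n)$ and $\sigma,\sigma'=\pm1$. After multiplying $P_1$ and $P_3$ by $\sigma$, we may assume that $\sigma=1$.

The slice $\Id_W$ now gives $P_2=P_3$; call this matrix $P$. The first $n$ slices give $PL_vP^T=L_{Uv}$ for all $v$. The line $\R o$ is the orthogonal complement of the sum of the images of the $L_v$, so $Po=\pm o$. Replacing $P$ by $-P$ if necessary, we have $Po=o$. Since $v_1\otimes\dots\otimes v_k=L_{v_1}\cdots L_{v_k}o$, it follows that $P=\bigoplus_kU^{\otimes k}$. The last slice gives $\tau'=\sigma'P\tau$. Both $A+n\,\Id$ and $A'+n\,\Id$ are positive definite, so $\sigma'=1$. Finally $t_2(G)=A^2$, and hence $U\cdot t(G)=t(H)$. The lemma now follows from Theorem~\ref{thm:orthogonal}.
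\end{proof}

\begin{lemma}
$\mathsf{OTI}$ reduces to deciding $\cong_3$.
\end{lemma}
\begin{proof}
Let $T,T'\in\Z^{I_1\times I_2\times I_3}$, where the index sets are disjoint and nonempty. Let $M$ be their union, and let $m=|M|$. Let $N\ge1$ be a common upper bound on the sum of the absolute values of the entries of $T$ and of $T'$. Extend $T$ to a symmetric tensor $\hat T$ on $M\times M\times M$, which is zero unless the three indices lie in three different sets $I_\ell$.

\medskip\noindent\textbf{The construction.} Let $q$ be the power of two with $m\le q<2m$, and choose distinct elements $\gamma_i\in\mathbb F_q$ for $i\in M$. Let $Z$ be the multiset of the vectors $\bigl((-1)^{\Tr h(\gamma_i)}\bigr)_{i\in M}$, where $\Tr$ is the trace to $\mathbb F_2$ and $h$ ranges over the $q^4$ polynomials over $\mathbb F_q$ of degree at most $3$. Any four coordinates of a random element of $Z$ are independent and uniform. So every product of between one and four distinct coordinates sums to zero over $Z$.

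For $(i,j,k)\in I_1\times I_2\times I_3$ and $\sigma=\pm1$, let $Z(i,j,k,\sigma)$ be obtained from $Z$ by replacing the coordinate $z_k$ of each vector with $\sigma z_iz_j$. Over this multiset, the product of the coordinates $i,j,k$ sums to $\sigma q^4$. Every other product of between one and three distinct coordinates is, up to sign, a product of between one and four distinct original coordinates, and so it sums to zero.

Let $X$ consist of $|T_{ijk}|$ copies of $Z(i,j,k,\operatorname{sign}T_{ijk})$ for each nonzero entry, together with enough copies of $Z$ to make $|X|=Nq^4$. Using $x_i^2=1$, we obtain
\begin{equation}\label{eq:Xmoments}
\sum_{x\in X}x=0,\qquad\sum_{x\in X}x^{\otimes2}=|X|\,\Id,\qquad\sum_{x\in X}x^{\otimes3}=q^4\,\hat T .
\end{equation}
Let $Y$ be the multiset containing $\ell$ copies of each of $e_i$ and $-e_i$, for every $i\in I_\ell$ and $\ell=1,2,3$. Its first and third moments vanish, and its second moment is $2\ell\,\Id$ on each $\R^{I_\ell}$. Note that $12\le|Y|\le6m<|X|$.

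Let $G$ be the bipartite graph on $X$ and $Y$ in which $x$ is adjacent to $y$ when $\langle x,y\rangle=1$. The corresponding entry of $A$ is $\frac12(1+\langle x,y\rangle)$. Let $H$ be the graph on $X'$ and $Y$ built in the same way from $T'$. Both graphs can be constructed in polynomial time. We claim that $G\cong_3H$ if and only if $T$ and $T'$ are isomorphic.

\medskip\noindent\textbf{Isomorphic tensors give equivalent graphs.} Let $F$ be a connected subcubic graph with at least one edge. If $F$ is not bipartite, both counts are zero. Otherwise, choose which side of $F$ is mapped to $X$. Place the tensor $\sum_{x\in X}(1,x)^{\otimes k}$ at each vertex of degree $k$ on that side, and $\sum_{y\in Y}(1,y)^{\otimes k}$ at each vertex of degree $k$ on the other side. Contracting along the edges and dividing by $2^{|E(F)|}$ gives the number of homomorphisms with this choice of side. If $(P_1,P_2,P_3)$ carries $T$ to $T'$, then by~\eqref{eq:Xmoments} the orthogonal matrix $1\oplus P_1\oplus P_2\oplus P_3$ carries the tensors for $X$ to those for $X'$. It fixes the tensors for $Y$. So $\hom(F,G)=\hom(F,H)$.

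\medskip\noindent\textbf{Equivalent graphs give isomorphic tensors.} Let $U$ be given by Theorem~\ref{thm:orthogonal} with $d=3$. Let $\xi_i$ be the function on $V(G)$ that equals $x_i$ at $x\in X$ and vanishes on $Y$. Let $\eta_i$ equal $y_i$ at $y\in Y$ and vanish on $X$. Use primes for the corresponding functions on $V(H)$. For $i\in I_\ell$ we compute
\[
A\eta_i=\ell\,\xi_i,\qquad A\xi_i=\tfrac{|X|}2\,\eta_i,\qquad A\one_Y=\tfrac{|Y|}2\,\one_X,\qquad A\one_X=\tfrac{|X|}2\,\one_Y .
\]
These functions together span $\col A$. So the nonzero eigenvalues of $A^2$ are $\ell|X|/2$, on the span of the $\xi_i$ and $\eta_i$ with $i\in I_\ell$, and $|X||Y|/4$, on the span of $\one_X$ and $\one_Y$. The four values are distinct, and $U$ maps each eigenspace to the corresponding one for $H$.

The vectors $\phi_\pm=\one_X/\sqrt{|X|}\pm\one_Y/\sqrt{|Y|}$ belong to simple eigenvalues of $A$. So $U$ maps each of them to its counterpart for $H$, up to sign. Their entries sum to $\sqrt{|X|}\pm\sqrt{|Y|}\ne0$, so~\eqref{eq:products} with $k=1$ shows that both signs are positive. Hence $U\one_Y=\one_Y$. Now~\eqref{eq:products} with $k=3$, applied to $\one_Y,\xi_i,\xi_i$, gives $\sum_{y\in Y}(U\xi_i)(y)^2=0$. Thus $U\xi_i$ vanishes on $Y$.

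It follows that $U$ maps the span of $\{\xi_i:i\in I_\ell\}$ onto the span of $\{\xi_i':i\in I_\ell\}$. Both sets are orthogonal bases consisting of vectors of norm $\sqrt{|X|}$, so this map is given by an orthogonal matrix $P_\ell$. Finally, apply~\eqref{eq:products} to $\xi_i,\xi_j,\xi_k$ for $(i,j,k)\in I_1\times I_2\times I_3$. By~\eqref{eq:Xmoments}, the result says that $(P_1\otimes P_2\otimes P_3)T=T'$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For $d\ge4$, the relation $\cong_d$ is at least as hard as graph isomorphism, and it shares the upper bound $\mathsf{NP}\cap\mathsf{coAM}$. We have not been able to close the remaining gap.

\begin{question}
For $d\ge4$, does $\cong_d$ reduce to graph isomorphism? Can it be decided in quasi-polynomial time?
\end{question}

The difficulty is that a hybrid sends each neighborhood of $G$ to some $01$-vector in the column space of $A'$. There can be exponentially many such vectors, as Example~\ref{ex:star} shows.

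We have made no attempt to optimize the exponent in Theorem~\ref{thm:size}(1). For $d>\log_2n$ the relation is isomorphism, and so it is not clear that the exponent should grow with $d$ at all.

\begin{question}
Is there a single polynomial in $n$ that bounds the size of a smallest distinguishing graph for all $d\ge4$?
\end{question}

By Theorem~\ref{thm:degree} and Example~\ref{ex:star}, for $d\ge4$ the smallest non-isomorphic graphs with $G\cong_dH$ have between $2^d$ and $2^d+d+1$ vertices.

\begin{question}
Is the upper value, attained by Roberson's construction, the correct one?
\end{question}

Lastly, our hardness proof for $\cong_3$ uses one copy of a gadget for each unit of the input tensor, so it needs unary entries. We do not know whether orthogonal tensor isomorphism with binary entries also reduces to $\cong_3$.

\end{document}
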